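\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Hm}{\mathrm H}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}

\title{Transgression and Regression for\\ Field Theories of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify smooth topological field theories of dimension $d\ge 2$ over a manifold, with state spaces of arbitrary finite rank, in terms of homotopy invariant theories. Every such theory has a curvature, which is a closed $(d+1)$-form with values in a flat bundle of commutative algebras. The theory is reconstructed from this form and from its restriction to a $d$-skeleton. In dimension two we obtain a complete algebraic classification over every connected manifold. In particular, higher holonomy of finite rank is abelian up to homotopy invariant data. Our results extend the known correspondence between gerbes and theories of rank one.

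\medskip\noindent\textbf{Keywords}: transgression, loop space, fusion, functorial field theory, gerbe, thin homotopy

\noindent\textbf{MSC}: Primary 57R56, Secondary 53C08, 53C29
\end{abstract}

\tableofcontents

\section{Introduction and Results}

Transgression converts a gauge field on a manifold $M$ into a structure on a space of maps into $M$. For abelian gauge fields, Waldorf proved that no information is lost once this structure is required to respect the fusion of loops. Bundles with connection correspond to functions on the loop space \cite{Wal12}, and gerbes with connection correspond to line bundles over it \cite{Wal16}. In both theorems the objects on the loop space have rank one. This article treats arbitrary finite rank, and maps from manifolds of arbitrary dimension. The underlying question is whether higher rank reveals a non-abelian kind of higher gauge field.

The objects we classify are \emph{smooth field theories} over $M$ (Definition \ref{def:ft}). A theory of dimension $d$ assigns to each closed oriented $(d-1)$-manifold $\Sigma$ a vector bundle $E_\Sigma$ over the mapping space $M^\Sigma$. To each oriented bordism $W$ with a map $f\colon W\to M$ it assigns a linear map $Z(W,f)$. These maps are smooth in $f$, invariant under diffeomorphisms and compatible with gluing. No invariance under homotopies, thin or otherwise, is assumed.

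For $d=2$ we thus have a vector bundle over the loop space, with a connection coming from cylinders and a fusion product coming from pairs of pants. For $d=1$, smooth field theories are vector bundles with connection \cite{BP23}, and so they are as non-abelian as they can be. From now on $d\ge2$, and $M$ is connected.

The fibre $A_x$ of $E_{S^{d-1}}$ over the constant map at $x$ is a commutative algebra, the algebra of \emph{local operators}. An element $a\in A_{f(w)}$ can be inserted into $Z(W,f)$ at a point $w\in W$, and we write $Z(W,f;a)$ for the result. In Section \ref{sec:ft} we show that the $A_x$ form a flat bundle of algebras $\A$, and that insertions can be moved around $W$ by parallel transport. It therefore makes sense to insert the exponential of a class in $\Hm_0(W,f^*\A)$. Our first result says that a single differential form controls the dependence on $f$.

\begin{maintheorem}\label{th:A}
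For every smooth field theory $Z$ of dimension $d\ge2$ over $M$ there is a unique form $\Theta\in\Omega^{d+1}(M,\A)$ such that
\[
Z(W,f_1)=Z\Big(W,f_0;\ \exp\int_{[0,1]\times W}F^*\Theta\Big)
\]
for every bordism $W$ and every homotopy $F$ from $f_0$ to $f_1$ relative to $\partial W$. The form $\Theta$ is closed.
\end{maintheorem}

We call $\Theta$ the \emph{curvature} of $Z$. The proof is given in Section \ref{sec:trans}, together with the following consequences. Part (b) answers the question above: the curvature of the bundle over the mapping space is always commutative.

\begin{maincorollary}\label{co:A}
\begin{enumerate}
\item[(a)] $Z(W,f)$ is invariant under thin homotopies, i.e.\ homotopies of rank at most $d$ relative to the boundary.
\item[(b)] The curvature of $E_\Sigma$ is, up to sign, the action of the transgressed form $\int_\Sigma\mathrm{ev}^*\Theta$. In particular, its values at any point commute with each other. If the algebras $A_x$ are local and $E_\Sigma$ has rank $r>0$ on a component, then $\mathrm{ch}(E_\Sigma)=r\exp(c_1(E_\Sigma)/r)$ there, in de Rham cohomology.
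\end{enumerate}
\end{maincorollary}

A theory is \emph{flat} if $\Theta=0$. By Theorem \ref{th:A}, flat theories are the homotopy invariant ones, that is, the homotopy quantum field theories of Turaev \cite{Tur10}. They depend only on the homotopy type of the target. Our second result reconstructs an arbitrary theory from a flat one and a form.

By a \emph{skeleton} of $M$ we mean a smooth map $\kappa\colon K\to M$ from a manifold that is $d$-connected and has rank at most $d$. Every triangulation provides one (Lemma \ref{lem:skeleton}). Since $\kappa$ is an isomorphism on fundamental groups, the local operators of a flat theory $Z_0$ over $K$ extend uniquely to a flat bundle $\A$ over $M$. We say that a closed form $\Theta\in\Omega^{d+1}(M,\A)$ is \emph{compatible} with $Z_0$ if
\begin{equation}\label{eq:compat}
Z_0(D^d,g)=\exp\int F^*\Theta
\end{equation}
whenever $g\colon D^d\to K$ is constant on the boundary and $F$ is a homotopy, relative to the boundary, from the constant map to $\kappa\circ g$.

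\begin{maintheorem}\label{th:B}
Let $\kappa\colon K\to M$ be a skeleton. The assignment $Z\mapsto(\kappa^*Z,\Theta)$ is an equivalence between the groupoid of smooth field theories of dimension $d$ over $M$ and the groupoid of pairs consisting of a flat theory over $K$ and a compatible closed $(d+1)$-form on $M$.
\end{maintheorem}

Following \cite{Wal12}, we call this functor \emph{transgression} and its inverse \emph{regression}. Regression is constructed in Section \ref{sec:reg}, and Theorem \ref{th:B} is proved in Section \ref{sec:proofB}.

For a finite-dimensional commutative algebra $A$, a \emph{differential character} of degree $d+1$ with values in $A^\times$ is a homomorphism $\chi$ from smooth $d$-cycles to $A^\times$ such that $\chi(\partial c)=\exp\int_c\Theta$ for a closed $A$-valued form $\Theta$ \cite{CS85}. These are the holonomies of abelian $(d-1)$-gerbes with connection.

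\begin{maincorollary}\label{co:B}
Let $M$ be $(d-1)$-connected. Smooth field theories over $M$ are equivalent to pairs $(Z_*,\chi)$, where $Z_*$ is an ordinary $d$-dimensional topological field theory and $\chi$ is a differential character of degree $d+1$ with values in $Z_*(S^{d-1})^\times$. For closed connected $W$, one has $Z(W,f)=Z_*(W;\chi(f_*[W]))$.
\end{maincorollary}

Thus two-dimensional theories over a simply connected manifold are pairs of a commutative Frobenius algebra $A$ and an $A^\times$-gerbe with connection. For $A=\C[t]/t^2$, every closed 3-form $\eta$ gives a theory of rank two with curvature $t\eta$, whatever the periods of $\eta$ are.

For $d\ge3$ we do not classify flat theories, which include all ordinary topological field theories. For $d=2$ we can finish the classification over every $M$. Choose a smooth triangulation and a maximal tree, and let $G$ be the free group on the edges outside the tree. Each triangle $e$ gives a relator $r_e\in G$. The oriented boundary of each tetrahedron $\sigma$ gives an identity $\prod_{i=1}^4w_i\,r_{e_i}^{\epsilon_i}\,w_i^{-1}=1$, with $w_i\in G$ and $\epsilon_i=\pm1$. The notion of a crossed Frobenius algebra is recalled in Section \ref{sec:two}.

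\begin{maintheorem}\label{th:C}
Smooth two-dimensional field theories over $M$ are equivalent to triples consisting of
\begin{enumerate}
\item[(i)] a crossed Frobenius $G$-algebra $V=\bigoplus_{\alpha\in G}V_\alpha$, with action $\varphi$;
\item[(ii)] an invertible element $u_e\in V_{r_e}$ for each triangle $e$;
\item[(iii)] a closed 3-form $\Theta$ on $M$ with values in the flat bundle defined by $V_1$ and $\varphi$;
\end{enumerate}
such that for each tetrahedron $\sigma$
\[
\prod_{i=1}^4\varphi_{w_i}(u_{e_i})^{\epsilon_i}=\exp\int_\sigma\Theta .
\]
\end{maintheorem}

In the semisimple case nothing beyond ordinary gerbes survives.

\begin{maincorollary}\label{co:C}
A smooth two-dimensional field theory over $M$ whose algebras of local operators are semisimple is the direct image of a theory of rank one along a finite covering of $M$.
\end{maincorollary}

Three special cases of the classification problem were understood before.
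\begin{itemize}
\item Dimension one goes back to Barrett \cite{Bar91} and Freed \cite{Fre95}. For field theories it was settled by Berwick-Evans and Pavlov \cite{BP23} and by Ludewig and Stoffel \cite{LS21}.
\item Theories of rank one were identified with gerbes by Bunke, Turner and Willerton \cite{BTW04}, and with differential characters in higher dimension by Turner \cite{Trn04}. In those papers the existence of a curvature form is an axiom. See also \cite{Wal16,BW21}.
\item Flat theories in dimension two were studied by Turaev \cite{Tur10}, Brightwell and Turner \cite{BT00}, and Porter and Turaev \cite{PT08}. For $\Theta=0$, the data of Theorem \ref{th:C} are of the kind introduced in \cite{PT08}.
\end{itemize}

The programme of studying field theories over a manifold is due to Segal and to Stolz and Teichner \cite{ST11}. Grady and Pavlov \cite{GP21} describe fully extended geometric theories by mapping spaces of simplicial presheaves; our theories are not assumed to be extended. That reparameterization invariant higher gauge fields should be abelian is a physical argument of Teitelboim \cite{Tei86}. A $(d+1)$-form attached to a family of gapped systems appears in physics as the higher Berry curvature \cite{HKT20}. Theorem \ref{th:A} makes both ideas precise for Atiyah's axioms.

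The main new step is the construction of the curvature. Cylinders act invertibly, so every variation of $f$ inside a disc is the insertion of a local operator. This reduces a question about vector bundles of arbitrary rank to one about a distribution with values in a commutative algebra. We determine that distribution by rescaling the coordinates of the disc one at a time. The idea of extracting forms from smooth functors by differentiating at constant maps is that of Schreiber and Waldorf \cite{SW11}.

\section{Field Theories and Local Operators}\label{sec:ft}

In this section we fix the axioms and construct the flat bundle $\A$. Manifolds called $\Sigma$ or $W$ are compact and oriented, and diffeomorphisms preserve orientations. Mapping spaces carry the functional diffeology. So a vector bundle or a bundle map over $M^\Sigma$ is smooth if it is smooth over every finite-dimensional smooth family of maps.

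\subsection{The Axioms}

\begin{definition}\label{def:ft}
A \emph{smooth field theory} of dimension $d$ over $M$ consists of the following data.
\begin{itemize}
\item For each closed $(d-1)$-manifold $\Sigma$, a smooth complex vector bundle $E_\Sigma$ over $M^\Sigma$. Its rank is finite and may depend on the component. We write $E(\gamma)$ for the fibre at $\gamma$.
\item Smooth isomorphisms, with the usual coherence conditions, that make these bundles functorial under diffeomorphisms and symmetric monoidal under disjoint unions.
\item For each bordism $W$ from $\Sigma_0$ to $\Sigma_1$, linear maps
\[
Z(W,f)\colon E(f|_{\Sigma_0})\to E(f|_{\Sigma_1})
\]
that depend smoothly on $f\in M^W$.
\end{itemize}
We require:
\begin{enumerate}
\item[(F1)] $Z$ is natural under diffeomorphisms and multiplicative under disjoint unions.
\item[(F2)] If a closed hypersurface cuts $W$ into $W_1$ followed by $W_2$, then
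\[
Z(W,f)=Z(W_2,f|_{W_2})\circ Z(W_1,f|_{W_1}).
\]
\item[(F3)] $Z([0,1]\times\Sigma,\gamma\circ\mathrm{pr})=\id_{E(\gamma)}$.
\end{enumerate}
An isomorphism of theories is a family of smooth bundle isomorphisms that respects all these data.
\end{definition}

We call $Z(W,f)$ an \emph{amplitude}. By first cutting off a collar of $\Sigma_0$, one sees that (F2) also applies to a disc cut out of the interior of $W$.

\begin{lemma}\label{lem:collapse}
Let $\phi_t\colon W\to W$, $t\in[0,1]$, be a smooth family of maps that fix $\partial W$ pointwise and are diffeomorphisms for $t<1$. Then $Z(W,f\circ\phi_1)=Z(W,f)$.
\end{lemma}

\begin{proof}
The function $t\mapsto Z(W,f\circ\phi_t)$ is smooth, and by (F1) it equals $Z(W,f)$ for $t<1$.
\end{proof}

So, without changing the amplitude, we can make $f$ constant near a point, or constant in the normal direction near the boundary. We do the latter tacitly whenever we glue maps together.

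\begin{remark}
Some authors define $Z(W,f)$ only for maps with sitting collars \cite{BW21}. This gives the same notion. Let $c\colon W\to W$ collapse a collar, with normal coordinate $e^{-1/s}$ for small $s>0$ and $0$ for $s\le0$. Extend $Z$ to all maps by $Z(W,f):=Z(W,f\circ c)$. A diffeomorphism that multiplies the normal coordinate by a function $\lambda>0$ lifts through $c$, by $s\mapsto s/(1-s\log\lambda)$. This gives (F1). Axiom (F2) follows from the argument of Lemma \ref{lem:collapse}.
\end{remark}

A path $c$ in $M^\Sigma$ is a map on a cylinder. We write $P_c$ for its amplitude. The next lemma is the one-dimensional result of \cite{Fre95,BP23}; we include the short proof.

\begin{lemma}\label{lem:cyl}
The maps $P_c$ are the parallel transport of a connection on $E_\Sigma$. In particular, $P_c$ is invertible, and its inverse is the amplitude of the reversed path.
\end{lemma}

\begin{proof}
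We work over a convex parameter domain $U$ on which $E_\Sigma$ is trivial. Put
\[
\omega(u,v):=\partial_h|_{h=0}\,P(s\mapsto u+shv).
\]
This is smooth and homogeneous of degree one in $v$, hence linear in $v$. For a path $c$ in $U$ write $c(t+hs)=c(t)+h\,r_h(s)$, so that $r_0(s)=s\,\dot c(t)$. The smooth function $(h,h')\mapsto P(c(t)+h\,r_{h'})$ is the identity for $h=0$, by (F3). Therefore
\[
\partial_h|_{h=0}\,P(c|_{[t,t+h]})=\omega(c(t),\dot c(t)).
\]
By (F1) and (F2), $P(c|_{[0,t]})$ solves the linear differential equation defined by $\omega$. The forms $\omega$ for different parameter domains are compatible, since $P$ determines them.
\end{proof}

We use the two-variable argument from this proof again. It shows that the derivative of a smooth function along a family of maps depends only on the velocity of the family.

\subsection{Local Operators}

Bordisms with the constant map to $x\in M$ form an ordinary topological field theory. Its space $A_x:=E(S^{d-1}\to\{x\})$ is an algebra. The unit is the amplitude of the disc, and the product is the amplitude of the disc with two holes. It is commutative because $d\ge2$. The $A_x$ form a smooth bundle of algebras $\A$ over $M$.

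Let $w$ be an interior point of $W$, and let $\widehat W\to W$ be the blow-up that replaces $w$ by its sphere of directions. An oriented frame at $w$ identifies this sphere with $S^{d-1}$. For $a\in A_{f(w)}$ we define $Z(W,f;a)$ by feeding $a$ into the new boundary component of $\widehat W$. The frame does not matter, since isotopic diffeomorphisms of $S^{d-1}$ act in the same way on $A_x$. Insertions at several distinct points are defined likewise. They are natural under diffeomorphisms, compatible with gluing, and smooth in $f$, $w$ and $a$.

If $f$ is constant on a ball around $w$, inserting $a$ amounts to removing the ball and feeding in $a$. A radial collapse of a ball to its centre $w$ lifts to $\widehat W$, so by Lemma \ref{lem:collapse} it does not change $Z(W,f;a)$. It follows that
\[
Z(W,f;1)=Z(W,f).
\]

For a map $g\colon D\to M$ on a disc, the blow-up $\widehat D$ is a cylinder. By Lemma \ref{lem:cyl}, the map
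\begin{equation}\label{eq:iota}
\iota_w\colon A_{g(w)}\to E(g|_{\partial D}),\qquad a\mapsto Z(D,g;a),
\end{equation}
is therefore an isomorphism.

\begin{proposition}\label{prop:flat}
There is a unique connection on $\A$ such that an amplitude does not change when an insertion point moves along a path in $W$ and the inserted element is parallel transported along the image of that path. This connection is flat and preserves products. If $a$ and $b$ are parallel sections over a disc in $W$, then inserting $a$ and $b$ at two of its points is the same as inserting $ab$ at one.
\end{proposition}

\begin{proof}
For $g\colon D\to M$, the isomorphisms $\iota_{w'}^{-1}\circ\iota_w$ define a flat connection on $g^*\A$ over the interior of $D$. By (F2) it is compatible with restriction to smaller discs, and by (F1) it is natural under diffeomorphisms. For constant $g$ it is the trivial connection, since a diffeomorphism fixing $\partial D$ moves $w$ to $w'$.

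We show that these connections are pulled back from $M$. Choose a chart of $M$ over which $\A$ is trivial, and let $\omega_g$ be the connection form for a map $g$ defined near $0\in\R^d$. Naturality gives $\omega_{g(\epsilon\,\cdot)}(0)=\epsilon\,\omega_g(0)$ for $\epsilon>0$. Write $g(\epsilon y)=x+\epsilon\,u_\epsilon(y)$, with $u_0=\dd g_0$. Since $\omega$ vanishes on constant maps, differentiating at $\epsilon=0$ gives
\[
\omega_g(0)=\partial_\epsilon|_{\epsilon=0}\,\omega_{x+\epsilon u_0}(0).
\]
So $\omega_g(0)$ is the value at $\dd g_0$ of a linear map
\[
T_xM\otimes(\R^d)^*\to\mathrm{End}(A_x)\otimes(\R^d)^*.
\]
This map is $\mathrm{GL}_d^+(\R)$-equivariant, and hence of the form $\omega_x\otimes\id$. Thus $\omega_g=g^*\omega$ for a 1-form $\omega$ on the chart.

These forms define a connection on $\A$. It has the stated property by (F2), and it is unique because \eqref{eq:iota} is injective. Its pullback to every $d$-disc is flat, so it is flat because $d\ge2$.

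Now let $a,b$ be parallel sections of $g^*\A$. Let $z$ be the amplitude of $(D,g)$ with $a(w)$ inserted at $w$ and $b(w')$ at $w'$. It does not depend on the pair $w\ne w'$. Let $\phi_t$ be a radial family at $w$ such that $\phi_1$ collapses a ball containing $w'$. For $t<1$, $z$ is also the amplitude of $g\circ\phi_t$ with $a(w)$ inserted at $w$ and $b(\phi_t(w'))$ at $w'$. In the limit the map is constant on the ball, and we get $z=\iota_w(a(w)b(w))$. As $w$ is arbitrary, $ab$ is parallel. The last assertion follows as well.
\end{proof}

Given $\xi\in\Hm_0(W,f^*\A)$, write $\xi=\sum a_iw_i$ with distinct interior points $w_i$. We define $Z(W,f;\exp\xi)$ by inserting $\exp a_i$ at $w_i$. By Proposition \ref{prop:flat} this depends only on $\xi$, and inserting both $\exp\xi$ and $\exp\xi'$ is the same as inserting $\exp(\xi+\xi')$.

The integral of a top degree form with values in a flat bundle lies in the zeroth homology with coefficients in that bundle. So for a homotopy $F$ and $\Theta\in\Omega^{d+1}(M,\A)$,
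\[
\int F^*\Theta\ \in\ \Hm_0([0,1]\times W,F^*\A).
\]
We identify this group with $\Hm_0(W,f_t^*\A)$ for every $t$.

\section{Transgression}\label{sec:trans}

In this section we construct the curvature and prove Theorem \ref{th:A}. We first work in a convex chart, which we regard as an open set $M\subset\R^m$. We use the flat connection to identify $\A$ with a fixed algebra $A$.

\begin{lemma}\label{lem:distr}
For each map $g\colon U\to M$ on an open set $U\subset\R^d$ there is a unique $A$-valued distribution $\alpha_g$ on $C_c^\infty(U,\R^m)$ such that
\[
\partial_t|_{t=0}\,Z(D,g+tv)=Z(D,g;\alpha_g(v))
\]
for every disc $D\subset U$ that contains the support of $v$ in its interior. It depends smoothly on $g$, is compatible with restriction to open subsets, and is natural under diffeomorphisms.
\end{lemma}

\begin{proof}
For a fixed disc, the equation defines $\alpha_g(v)$, because \eqref{eq:iota} is an isomorphism. The result is linear in $v$ and smooth in families of pairs $(g,v)$. A linear map that takes smooth curves to smooth curves is bounded \cite[2.11]{KM97}, so $\alpha_g$ is a distribution.

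By (F2), the value does not change when $D$ is replaced by a smaller disc that still contains the support. A partition of unity then shows that the distributions for different discs agree on overlaps. Naturality is (F1).
\end{proof}

\begin{proposition}\label{prop:form}
There is a unique form $\Theta\in\Omega^{d+1}(M,A)$ such that, for all $g$ and $v$,
\[
\alpha_g(v)=\int_U\Theta_{g(y)}(v,\partial_1g,\dots,\partial_dg)\,\dd y .
\]
\end{proposition}

\begin{proof}
Uniqueness is clear. We prove existence in four steps.

\emph{1. If $g$ is independent of one coordinate $y_i$ on a cube, then $\alpha_g=0$ on that cube.} Extend $g$ to all values of $y_i$. By naturality, $\alpha_g$ is invariant under translations of $y_i$, so $\alpha_g(v)$ depends only on $\int v\,\dd y_i$. It is also invariant under the dilation $y_i\mapsto2y_i$, which halves this integral. Hence it vanishes.

\emph{2. The distribution $\alpha_g$ is a smooth function.} Fix a bump function $\beta$ of integral one, supported in a cube around $0$, and a vector $e\in\R^m$. For $w\in U$ and small $\epsilon=(\epsilon_1,\dots,\epsilon_d)$ put
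\[
g_{w,\epsilon}(y):=g(w_1+\epsilon_1y_1,\dots,w_d+\epsilon_dy_d).
\]
The function $(w,\epsilon)\mapsto\alpha_{g_{w,\epsilon}}(\beta e)$ is smooth. By Step 1 it vanishes whenever some $\epsilon_i$ is zero. Therefore
\[
\alpha_{g_{w,\epsilon}}(\beta e)=\epsilon_1\cdots\epsilon_d\,\Phi(w,\epsilon)
\]
with $\Phi$ smooth. If all $\epsilon_i$ equal $\delta>0$, naturality gives
\[
\Phi(w,\epsilon)=\alpha_g\big(\delta^{-d}\beta((\cdot-w)/\delta)\,e\big).
\]
This is a mollification of $\alpha_g$, and it converges locally uniformly as $\delta\to0$. So $\alpha_g(v)=\int h_g(w)(v(w))\,\dd w$, where $h_g(w)(e):=\Phi(w,0)$. The function $h_g$ depends smoothly on $g$.

\emph{3. The value $h_g(w)$ is alternating and multilinear in $\partial_1g(w),\dots,\partial_dg(w)$.} We may take $w=0$. By naturality,
\begin{equation}\label{eq:det}
h_{g\circ B}(0)=\det B\cdot h_g(0)\qquad\text{for }B\in\mathrm{GL}^+_d(\R).
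\end{equation}
In particular, $h_g(0)$ is the coefficient of $\epsilon^d$ in the smooth function $\epsilon\mapsto h_{g(\epsilon\,\cdot)}(0)$. Write
\[
g(\epsilon y)=x+\epsilon g_1(y)+\dots+\epsilon^dg_d(y)+\epsilon^{d+1}r_\epsilon(y),
\]
with $g_k\in\mathrm{Sym}^k(\R^d)^*\otimes\R^m$. The remainder does not contribute to the coefficient of $\epsilon^d$. Thus $h_g(0)$ is a polynomial in $g_1,\dots,g_d$, with coefficients smooth in $x$. It is homogeneous of degree $d$ when $g_k$ is given degree $k$.

Polarize one multihomogeneous part of this polynomial and fix the $\R^m$-indices. We obtain a linear form on
\[
\mathrm{Sym}^{k_1}(\R^d)^*\otimes\dots\otimes\mathrm{Sym}^{k_l}(\R^d)^*,\qquad k_1+\dots+k_l=d,
\]
which transforms by the determinant, because of \eqref{eq:det}. This space is a quotient of $((\R^d)^*)^{\otimes d}$. On the latter, the only linear forms with that transformation law are the multiples of total antisymmetrization. So the form vanishes unless all $k_j$ equal $1$. Hence
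\[
h_g(w)(e)=\Theta_{g(w)}(e;\partial_1g,\dots,\partial_dg)
\]
for a tensor $\Theta$ that is alternating in its last $d$ arguments.

\emph{4. The tensor $\Theta$ is alternating in all arguments.} A variation $v=\psi\,\partial_1g$, with $\psi$ a test function, is induced by diffeomorphisms of the domain. So $\alpha_g(v)=0$ by (F1). It follows that $\Theta(v_1;v_1,\dots,v_d)=0$ for all vectors $v_1,\dots,v_d$.
\end{proof}

The form in Proposition \ref{prop:form} is characterized by the first variation of amplitudes of discs. So the forms for different charts agree, and define $\Theta\in\Omega^{d+1}(M,\A)$ for a general manifold $M$.

\begin{proof}[Proof of Theorem \ref{th:A}]
By Lemma \ref{lem:collapse} we may assume that $F$ is stationary near $\partial W$; this does not change the integral. Put
\[
\xi(t):=\int_{[0,t]\times W}F^*\Theta .
\]
Fix $t$. Choose a partition of unity $(\psi_j)$ on the support of the variation, subordinate to small discs that $f_t$ maps into charts. Consider the family of maps
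\[
w\mapsto F\Big(t+\sum_jt_j\psi_j(w),\,w\Big).
\]
The derivative along $F$ is the sum of the partial derivatives in the $t_j$, and each of these is a variation inside one disc. By (F2) and Proposition \ref{prop:form}, differentiating $Z(W,f_t)$ amounts to inserting $\xi'(t)$. The same holds in the presence of other insertions that are parallel in $t$, since for each $j$ they can be moved out of the $j$-th disc. Therefore
\[
\frac{\dd}{\dd t}\,Z\big(W,f_t;\ \exp(\xi(1)-\xi(t))\big)=0,
\]
and comparing $t=0$ with $t=1$ gives the formula. Applied to discs, the formula determines $\Theta$, because \eqref{eq:iota} is injective.

It remains to show that $\Theta$ is closed. A map $s$ from $S^{d+1}$ into a convex chart can be viewed as a homotopy from the constant map on $D^d$ to itself. The formula gives $\exp\int s^*\Theta=1$. Contracting $s$ within the chart, and using that $\exp$ is injective near $0$, we get $\int s^*\Theta=0$. By Stokes' theorem, $\dd\Theta=0$.
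\end{proof}

\begin{proof}[Proof of Corollary \ref{co:A}]
For (a), note that $F^*\Theta=0$ if $F$ has rank at most $d$.

For (b), let $\Hm_0(\Sigma,\gamma^*\A)$ act on $E(\gamma)$ by insertion into the constant cylinder. These operators commute, since insertion points can be moved past each other. Apply Theorem \ref{th:A} to a cylinder. It says that the holonomy of $E_\Sigma$ around the boundary of a disc in $M^\Sigma$ is the exponential of the integral of $\int_\Sigma\mathrm{ev}^*\Theta$ over that disc. Differentiating identifies the curvature $R$.

If the algebras are local, then $R=R_0\cdot\id+R_1$, where $R_0$ is a scalar 2-form and the values of $R_1$ are commuting nilpotent operators. Hence $\tr R^k=r\,R_0^k$ for all $k$, which is the assertion about the Chern character.
\end{proof}

\begin{remark}\label{rem:natural}
By uniqueness, $\A$ and $\Theta$ are natural under isomorphisms of theories and under pullback along smooth maps. Applying this to plots, one obtains the flat bundle and the curvature also for theories over diffeological spaces.
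\end{remark}

\section{Regression}\label{sec:reg}

Throughout this section $\kappa\colon K\to M$ is a skeleton, $Z_0$ is a flat theory over $K$ with bundles $E_0$, and $\Theta$ is a compatible form. We construct a smooth field theory over $M$. All homotopies are taken to be smooth. Note that $\kappa^*\Theta=0$, because $\kappa$ has rank at most $d$.

\subsection{Reconstruction of the Amplitudes}

\begin{lemma}\label{lem:key}
Let $f_0,f_1\colon W\to K$ agree on $\partial W$, and let $F$ be a homotopy from $\kappa\circ f_0$ to $\kappa\circ f_1$ relative to $\partial W$. Then
\[
Z_0(W,f_1)=Z_0\Big(W,f_0;\ \exp\int F^*\Theta\Big).
\]
The same holds in the presence of further insertions.
\end{lemma}

\begin{proof}
We may assume that $W$ is connected, and that $f_1$ is constant on a disc $D\subset W$ containing no insertion points. Remove from $[0,1]\times W$ a half ball whose flat face is $\{1\}\times D$. What remains is obtained, up to homotopy, from its intersection with $\partial([0,1]\times W)$ by attaching cells of dimension at most $d$.

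Since $\kappa$ is $d$-connected, we can deform $F$ relative to the boundary so that it lifts to $K$ outside the half ball. By Stokes' theorem this does not change $\int F^*\Theta$.

The lift is a homotopy in $K$ from $f_0$ to a map $f_1'$. This map agrees with $f_1$ outside $D$, and on $D$ it is a map $g$ with constant boundary values. On the half ball, $F$ is a homotopy from $\kappa\circ g$ to the constant map. Only the half ball contributes to the integral. Flatness, (F2) and \eqref{eq:compat} give
\[
Z_0(W,f_0)=Z_0(W,f_1')=Z_0\big(W,f_1;Z_0(D,g)\big)=Z_0\Big(W,f_1;\ \exp\Big(-\int F^*\Theta\Big)\Big).
\]
The computation is valid with further insertions. Adding the insertion $\exp\int F^*\Theta$ on both sides proves the lemma.
\end{proof}

A \emph{marking} of $\gamma\in M^\Sigma$ is a pair $m=(\gamma_0,c)$, where $\gamma_0\in K^\Sigma$ and $c$ is a path from $\kappa\circ\gamma_0$ to $\gamma$. Markings exist because $\dim\Sigma<d$.

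Let $(W,f)$ be a bordism with markings $m=(\gamma_0,c)$ and $m'=(\gamma_0',c')$ of its incoming and outgoing boundary. Attach the cylinder $c$ and the reversed cylinder $c'$ to $f$. This gives a map $f^{m,m'}\colon W\to M$ whose boundary values are lifted to $K$. Since $\dim W=d$, there is a map $f_0\colon W\to K$ extending these lifts, together with a homotopy $F$ from $\kappa\circ f_0$ to $f^{m,m'}$ relative to the boundary. We put
\begin{equation}\label{eq:T}
T(W,f;m,m'):=Z_0\Big(W,f_0;\ \exp\int F^*\Theta\Big)\colon\ E_0(\gamma_0)\to E_0(\gamma_0').
\end{equation}

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item[(a)] The map \eqref{eq:T} is independent of $f_0$ and $F$. It is natural under diffeomorphisms and multiplicative under disjoint unions.
\item[(b)] If $W$ is cut into $W_1$ followed by $W_2$, and $m'$ is any marking of the cut, then
\[
T(W,f;m,m'')=T(W_2,f;m',m'')\circ T(W_1,f;m,m').
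\]
A constant cylinder with the same marking at both ends gives the identity.
\item[(c)] Let $F'$ be a homotopy from $f$ to $f'$, which may move the boundary. Prolong the markings by the boundary paths of $F'$. Then $T(W,f')$ is given by \eqref{eq:T} with $\int F^*\Theta$ replaced by $\int F^*\Theta+\int F'^*\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Independence follows from Lemma \ref{lem:key}, applied to one homotopy followed by the reverse of the other. The rest of (a) is then clear.

In (b), the maps used for $W_1$ and $W_2$ glue to $f^{m,m''}$ with an extra cylinder that is traversed back and forth. This cylinder is removed by a homotopy that factors through a $d$-manifold, and such a homotopy contributes nothing to the integral. The same argument treats the constant cylinder.

In (c), the old and the new extended map are homotopic relative to the boundary. The homotopy sweeps out $F'$ once and otherwise has rank at most $d$.
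\end{proof}

\subsection{Reconstruction of the Bundles}

For two markings $m,m'$ of the same $\gamma$, the constant cylinder gives a map $E_0(\gamma_0)\to E_0(\gamma_0')$. By Lemma \ref{lem:T}(b), these maps form a transitive system of isomorphisms. We define $E(\gamma)$ as the vector space obtained by identifying all the $E_0(\gamma_0)$ along them. Then \eqref{eq:T} defines maps $Z(W,f)$ that satisfy (F1), (F2) and (F3).

To define the smooth structure, let $u\mapsto\gamma_u$ be a smooth family over a ball, and choose a marking at the centre. Prolonging it along radial paths gives a marking of every $\gamma_u$, and hence a trivialization of $E$ over the ball.

Now let $u\mapsto f_u$ be a smooth family of maps on a bordism, with boundary values trivialized in this way. By Lemma \ref{lem:T}(c), the amplitude has the form
\[
Z(W,f_u)=Z_0(W,f_0;\exp\xi(u)),
\]
with $f_0$ fixed and $\xi(u)$ smooth in $u$. The same holds if the boundary markings come from other families or other centres, since these also depend smoothly on $u$. For constant cylinders, this says that the transition functions between our trivializations are smooth. For general bordisms, it says that $Z$ is smooth. The isomorphisms for diffeomorphisms and disjoint unions are constant in corresponding trivializations.

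We have constructed a smooth field theory $\mathcal R(Z_0,\Theta)$ over $M$. The construction is functorial in isomorphisms of pairs.

\section{Proof of Theorem \ref{th:B}}\label{sec:proofB}

Let $Z$ be a smooth field theory over $M$ with curvature $\Theta$. By Remark \ref{rem:natural}, the theory $\kappa^*Z$ has curvature $\kappa^*\Theta=0$. Condition \eqref{eq:compat} is Theorem \ref{th:A} for $W=D^d$. So transgression is well defined.

We first show that $\mathcal R(\kappa^*Z,\Theta)\cong Z$. For a marking $m=(\gamma_0,c)$ of $\gamma$, consider the isomorphism $P_c\colon E(\kappa\circ\gamma_0)\to E(\gamma)$. Theorem \ref{th:A} and Lemma \ref{lem:cyl} give
\[
T(W,f;m,m')=Z(W,f^{m,m'})=P_{c'}^{-1}\circ Z(W,f)\circ P_c .
\]
So the maps $P_c$ define an isomorphism of theories. It is smooth, because $P_c$ is smooth in $c$, and it is natural in $Z$.

Conversely, let $(Z_0,\Theta)$ be a compatible pair and put $Z:=\mathcal R(Z_0,\Theta)$. For maps into $K$ we can use markings with constant paths, and then \eqref{eq:T} reduces to $Z_0(W,f)$. This gives an isomorphism $\kappa^*Z\cong Z_0$. It respects the amplitudes of cylinders, hence the trivializations by parallel transport, and so it is smooth. In particular, the local operators of $Z$ form the given flat bundle $\A$.

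Let $\Theta'$ be the curvature of $Z$. Let $F$ be any homotopy of maps $D^d\to M$, relative to the boundary, that starts at a constant map with value in $\kappa(K)$. The amplitude of its final map is $\exp\int F^*\Theta$ by \eqref{eq:T}, and it is $\exp\int F^*\Theta'$ by Theorem \ref{th:A}. Truncating $F$ and using continuity, we see that the two integrals are equal. Since $M$ is connected, every germ of a map $\R^d\to M$ occurs in the final map of such a homotopy. Varying the final map shows that $\Theta'=\Theta$. This completes the proof of Theorem \ref{th:B}.\hfill$\square$

\medskip

For the remaining results we need flat theories in a homotopical form. In a flat theory, the connection on $E_\Sigma$ is flat and determines the smooth structure, and amplitudes depend only on homotopy classes relative to the boundary. Continuous maps and homotopies can be smoothed. So a flat theory over $K$ is the same as a symmetric monoidal functor on the category of bordisms equipped with homotopy classes of maps to $K$; see \cite{Rod03,Tur10}.

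This notion makes sense for CW complexes and is invariant under homotopy equivalences. To specify such a functor, it suffices to do so on a full monoidal subcategory that meets every isomorphism class of objects.

\begin{proof}[Proof of Corollary \ref{co:B}]
The skeleton $K$ is $(d-1)$-connected. So every map $\Sigma\to K$ is homotopic to the constant map at a base point, and we may restrict to bordisms with these boundary values. For connected $W$, the homotopy class of $f$ relative to the boundary is determined by
\[
f_*[W]\in\Hm_d(K)=\pi_d(K).
\]
It has a representative that is constant outside a disc.

Let $Z_*$ be the restriction of a flat theory $Z_0$ to the base point, and let $A=Z_*(S^{d-1})$. The amplitudes of discs define a homomorphism $\chi_0\colon\pi_d(K)\to A^\times$, and
\[
Z_0(W,f)=Z_*\big(W;\chi_0(f_*[W])\big).
\]
Conversely, this formula defines a flat theory for every pair $(Z_*,\chi_0)$, since the class $f_*[W]$ is additive under gluing.

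By the relative Hurewicz theorem, $\pi_{d+1}(M,K)\cong\Hm_{d+1}(M,K)$. So \eqref{eq:compat} says that $\chi_0(z_0)=\exp\int_c\Theta$ whenever $\partial c=\kappa_*z_0$. Every $d$-cycle in $M$ has the form $z=\kappa_*z_0+\partial c$. Hence \eqref{eq:compat} is exactly the condition for
\[
\chi(z):=\chi_0(z_0)\cdot\exp\int_c\Theta
\]
to be well defined. This $\chi$ is a differential character. Every differential character arises in this way, from its curvature and its pullback to $K$. The formula for closed $W$ follows from Theorem \ref{th:A}.
\end{proof}

\section{Dimension Two}\label{sec:two}

In this section $d=2$. We recall Turaev's classification over aspherical spaces, extend it to 2-complexes, and apply Theorem \ref{th:B}.

Let $G$ be a group. A \emph{crossed Frobenius $G$-algebra} is a unital graded algebra $V=\bigoplus_{\alpha\in G}V_\alpha$, with each $V_\alpha$ finite-dimensional, together with two further structures. The first is a non-degenerate, symmetric, invariant bilinear form that pairs $V_\alpha$ with $V_{\alpha^{-1}}$. The second is an action $\varphi$ of $G$ by isometric algebra automorphisms. One requires
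\[
\varphi_\beta(V_\alpha)=V_{\beta\alpha\beta^{-1}},\qquad
\varphi_\beta|_{V_\beta}=\id,\qquad
\varphi_\beta(a)\,b=b\,a\quad(a\in V,\ b\in V_\beta),
\]
and, for $c\in V_{\alpha\beta\alpha^{-1}\beta^{-1}}$ acting by left multiplication,
\[
\tr\big(c\,\varphi_\beta\,|\,V_\alpha\big)=\tr\big(\varphi_{\alpha^{-1}}\,c\,|\,V_\beta\big).
\]

Turaev proved that flat two-dimensional theories over $K(G,1)$ are equivalent to crossed Frobenius $G$-algebras \cite[Chapter III]{Tur10}. Here $V_\alpha$ is the state space of a based loop in the class $\alpha$. The product comes from pairs of pants, and $\varphi$ comes from cylinders.

\begin{lemma}\label{lem:cells}
Let $K'$ be a wedge of circles with fundamental group $G$, and let $K$ be obtained from $K'$ by attaching 2-cells $e$ along elements $r_e\in G$. Flat theories over $K$ are equivalent to crossed Frobenius $G$-algebras $V$ with a chosen invertible element $u_e\in V_{r_e}$ for each $e$.
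\end{lemma}

\begin{proof}
Every loop in $K$ is homotopic to one in $K'$, so we consider only bordisms whose boundary maps to $K'$. A theory over $K$ restricts to a theory over $K'$, which gives $V$. Let $u_e$ be the amplitude of the characteristic map of $e$. This map and its mirror image cancel up to homotopy, so $u_e$ is invertible.

Conversely, let $V$ and the $u_e$ be given, and let $f\colon W\to K$. Make $f$ transverse to the centres of the 2-cells. After a further homotopy, $f$ is a characteristic map or its mirror image on each of finitely many disjoint discs, and it maps the complement of these discs to $K'$. We define the amplitude by applying the theory over $K'$ to this complement, feeding in $u_e$ or $u_e^{-1}$ at each hole according to its orientation.

For a generic homotopy, the preimage of the centres is a framed 1-manifold in $[0,1]\times W$. So any two such presentations of $f$ are related by three kinds of moves:
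\begin{itemize}
\item isotopies of the discs;
\item homotopies in $K'$ of the complement;
\item creation or cancellation of a pair of mirror discs.
\end{itemize}
The first two preserve the amplitude, by (F1) and flatness. The third inserts or removes a product of $u_e$ and $u_e^{-1}$, which is $1$. So the amplitude is well defined, and it is clearly compatible with gluing and disjoint unions. By (F2), the two constructions are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Let $\kappa\colon K\to M$ be the skeleton of Lemma \ref{lem:skeleton}. Collapsing the maximal tree shows that $K$ is homotopy equivalent to the 2-complex with generators the remaining edges and relators $r_e$. By Lemma \ref{lem:cells}, flat theories over $K$ are given by the data (i) and (ii).

The local operators of such a theory are $V_1$, with monodromy $\varphi$. As expected, this action factors through $\pi_1(M)$: the subalgebra $V_1$ is central, so $\varphi_{r_e}(a)u_e=u_ea=au_e$ for $a\in V_1$, and $u_e$ is invertible.

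Both sides of \eqref{eq:compat} are $\pi_1$-equivariant homomorphisms from $\pi_3(M,K)$ to $V_1^\times$. This module is generated by the tetrahedra. On a tetrahedron $\sigma$, the left hand side is the amplitude of its boundary sphere, which is $\prod_i\varphi_{w_i}(u_{e_i})^{\epsilon_i}$. The right hand side is $\exp\int_\sigma\Theta$, transported to the base point along the path used to write down the identity. Now apply Theorem \ref{th:B}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:C}]
The primitive idempotents of the algebras $A_x$ form a finite covering $p\colon\widetilde M\to M$. Let $W$ be connected, and insert the decomposition $1=\sum\varepsilon$ into primitive idempotents at one point of $W$.

Suppose that transport around some loop in $W$ takes $\varepsilon$ to $\varepsilon'\neq\varepsilon$. Write $\varepsilon=\varepsilon\cdot\varepsilon$ and move one factor around the loop. By Proposition \ref{prop:flat}, the insertion becomes $\varepsilon\varepsilon'=0$. The idempotents that remain correspond to the lifts $\tilde f\colon W\to\widetilde M$ of $f$.

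For a lift $\tilde\gamma$ of $\gamma$, let $\widetilde E(\tilde\gamma)\subset E(\gamma)$ be the image of the projector obtained by inserting its idempotents into the constant cylinder. Define $\widetilde Z(W,\tilde f)$ by inserting the idempotents of $\tilde f$. Then $\widetilde Z$ is a smooth field theory over $\widetilde M$ whose algebras of local operators are $\C$, and
\[
E(\gamma)=\bigoplus_{\tilde\gamma}\widetilde E(\tilde\gamma),\qquad
Z(W,f)=\sum_{\tilde f}\widetilde Z(W,\tilde f).
\]
This says that $Z$ is the direct image of $\widetilde Z$.

To see that $\widetilde Z$ has rank one, we use the torus argument familiar from \cite{Tur10}. For a loop $\tilde\gamma$, consider the map $(s,t)\mapsto\tilde\gamma(s)$ on $S^1\times S^1$. Cutting along a circle with $t$ constant shows that its amplitude is $\dim\widetilde E(\tilde\gamma)$. Cutting along a circle with $s$ constant shows that it is the trace of a cylinder amplitude on the one-dimensional space of local operators. This cylinder has rank at most one, and it preserves the unit by Corollary \ref{co:A}(a). So the trace is $1$.
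\end{proof}

\appendix

\section{Skeleta}

\begin{lemma}\label{lem:skeleton}
Let $M$ carry a smooth triangulation with $d$-skeleton $M^{(d)}$. There is a smooth map $\rho\colon M\to M$ that preserves every simplex, and an open neighbourhood $K$ of $M^{(d)}$ that deformation retracts onto $M^{(d)}$, such that $\kappa:=\rho|_K$ is a skeleton.
\end{lemma}

\begin{proof}
Choose a smooth partition of unity $(\lambda_v)$, indexed by the vertices, such that the support of $\lambda_v$ lies in the open star of $v$. Let $\rho(x)$ be the point with barycentric coordinates $\lambda_v(x)$.

If $x$ lies in the interior of a simplex $\sigma$, then near $x$ only the functions $\lambda_v$ belonging to vertices of $\sigma$ are non-zero. So $\rho$ maps a neighbourhood of $x$ smoothly into $\sigma$. In particular, $\rho$ is smooth, preserves all simplices, and has rank at most $d$ near $M^{(d)}$. It is homotopic to the identity by linear interpolation in each simplex.

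Let $K$ be a sufficiently small open regular neighbourhood of $M^{(d)}$. Then $\kappa$ has rank at most $d$. It is homotopic to the inclusion of $K$, which is $d$-connected.
\end{proof}

\end{document}
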